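\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{A short proof of the shadow-density bound in generalized Erd\H{o}s--Rogers problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For \(r\)-uniform hypergraphs \(F\) and \(G\), let \(f_{F,G}(n)\) be the
largest order of an \(F\)-free induced subgraph that can be guaranteed in a
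\(G\)-free \(r\)-graph on \(n\) vertices. Settling a conjecture of He and Nie,
Dai and Lin showed that
\[
        f_{F,G}(n)\le C(\log n)^{\beta_F^{(k)}},
        \qquad
        \beta_F^{(k)}=\max_{\emptyset\ne P\subseteq\partial_kF}\frac{e(P)}{v(P)-1},
\]
whenever \(2\le k\le r-1\), \(F\) has an edge, and \(G\) is \(k\)-tightly
connected and has no homomorphism to \(F\). We give a short, self-contained
proof of this theorem. We keep their random construction, but replace Suen's
correlation inequality by a second moment argument in which each outcome is
weighted according to its Hamming distance from the bad event. The only tools
are the inequalities of Cauchy--Schwarz and Jensen, and the only estimate
involving \(F\) is a single sum over its vertex subsets.
\end{abstract}

\section{Introduction}

Let \(F\) and \(G\) be \(r\)-uniform hypergraphs (\(r\)-graphs). The
generalized Erd\H{o}s--Rogers function \(f_{F,G}(n)\) is the minimum, over all
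\(G\)-free \(r\)-graphs \(H\) on \(n\) vertices, of the largest size of a
vertex set of \(H\) that spans no copy of \(F\). When \(F\) is the single edge
\(K_r^r\), such sets are the independent sets, so estimating \(f_{F,G}\) amounts
to estimating the off-diagonal Ramsey number \(r(G,K_n^r)\). All logarithms in
this paper are to base \(2\).

The problem goes back to Erd\H{o}s and Rogers~\cite{ER}, who considered cliques
in graphs. There the growth is polynomial: by recent work of Morris,
Sahasrabudhe and Verstra\"ete~\cite{MSV}, \(f_{K_s,K_{s+1}}(n)\) has order
\(\sqrt{n\log n}\) for each fixed \(s\ge2\). For \(3\)-graphs it can be much
slower. Dudek and Mubayi~\cite{DM} showed that \(f_{K_s^3,K_{s+1}^3}(n)\) lies
between two positive powers of \(\log n\), and Lin and Niu~\cite{LN} have since
lowered the upper bound to \(O(\log n/\log\log n)\) for \(s\ge4\).

Beyond cliques, polylogarithmic upper bounds come from connectivity. An
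\(r\)-graph is \emph{\(k\)-tightly connected} if its edges can be listed so
that each edge after the first has at least \(k\) vertices in common with some
earlier edge. For \(k=r-1\) it is simply called \emph{tightly connected}. We
write \(G\not\to F\) if there is no \emph{homomorphism} from \(G\) to \(F\),
that is, no map \(V(G)\to V(F)\) carrying every edge onto an edge. The
\emph{\(k\)-shadow} \(\partial_kF\) is the \(k\)-graph formed by the
\(k\)-subsets of the edges of \(F\). If \(F\) is nonempty (has an edge) and
\(2\le k\le r-1\), put
\[
        \beta_F^{(k)}=\max_{\emptyset\ne P\subseteq\partial_kF}\frac{e(P)}{v(P)-1},
\]
where \(v(P)\) counts the vertices covered by the edges of \(P\).

Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite{CFG} proved that
\(f_{K_3^3,G}(n)=O((\log n)^{3/2})\) for tightly connected \(3\)-graphs \(G\)
that are not tripartite. This was a step towards their conjectured description
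of the \(3\)-graphs with polynomial off-diagonal Ramsey numbers, which was
studied further by Conlon, He, Nie and Post~\cite{CHNP} and then proved by
Gishboliner, Hajebi and Li~\cite{GHL}. He and Nie~\cite{HN} obtained a
polylogarithmic bound for general \(F\).

\begin{theorem}[He and Nie~\cite{HN}]\label{thm:HN}
Let \(F\) be a nonempty \(r\)-graph, \(r\ge3\). Every \(2\)-tightly connected
\(r\)-graph \(G\) with \(G\not\to F\) satisfies
\[
        f_{F,G}(n)=O_F\bigl((\log n)^{\alpha_F}\bigr),
        \qquad
        \alpha_F=\max_{\emptyset\ne P\subseteq\partial_2F}\frac{e(P)+1}{v(P)-1}.
\]
\end{theorem}

For a single \(3\)-edge this exponent is \(2\) rather than \(3/2\), and they
proposed that the term \(+1\) can always be dropped when \(r=3\).

\begin{conjecture}[He and Nie~\cite{HN}]\label{conj:HN}
For every nonempty \(3\)-graph \(F\) and every tightly connected \(3\)-graph
\(G\) with \(G\not\to F\), one has
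\(f_{F,G}(n)=O_F\bigl((\log n)^{\beta_F^{(2)}}\bigr)\).
\end{conjecture}

Dai and Lin~\cite{DL} confirmed the conjecture and extended it to all
uniformities and all levels of connectivity. Our purpose is to give a simpler
proof of their theorem.

\begin{theorem}[Dai and Lin~\cite{DL}]\label{thm:main}
Let \(r\ge3\) and \(2\le k\le r-1\), and let \(F\) be a nonempty \(r\)-graph.
There is a constant \(C=C(F,k)\) such that
\[
        f_{F,G}(n)\le C(\log n)^{\beta_F^{(k)}}
\]
for every \(n\ge2\) and every \(k\)-tightly connected \(r\)-graph \(G\) with
\(G\not\to F\).
\end{theorem}

The difficulty is to show that, in a certain random \(r\)-graph, a fixed set of
\(w\) vertices is \(F\)-free with probability at most \(n^{-w}\). Janson's
inequality~\cite{Janson,JLR} does not apply directly, because the relevant
events prescribe colors and events of different colors can exclude each other.
Dai and Lin therefore use Suen's inequality~\cite{Suen,JansonSuen}, as did
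Conlon et al. Its exponent is the minimum of three quantities, which they
estimate separately. One of the three involves all dependent pairs of events,
including those that can never occur together.

We show that no correlation inequality is needed. The second moment method,
applied to a suitably reweighted measure, already gives an exponential bound
(Lemma~\ref{lem:tilt}). This bound depends on a single ratio \(\mu^2/\Delta\),
to which mutually exclusive pairs contribute nothing. The ratio is then
estimated in one line, display~\eqref{eq:Delta}, with no case analysis and no
hierarchy of constants.

\begin{remark}
The construction in Section~\ref{sec:proof}, the reason it is \(G\)-free, and
the counting of transversal copies by their overlaps are taken from~\cite{DL}.
For \(F=K_3^3\) the construction already appears in~\cite[Section~2]{CFG}. Our
contribution is the analysis through Lemma~\ref{lem:tilt} and the direct proof
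of that lemma, whose antecedents are described in Remark~\ref{rem:credit}.
\end{remark}

The Ramsey bound of~\cite{DL} follows as it does there.

\begin{corollary}[Dai and Lin~\cite{DL}]\label{cor:ramsey}
For \(r\ge3\) and \(2\le k\le r-1\), every \(k\)-tightly connected
non-\(r\)-partite \(r\)-graph \(G\) satisfies
\(r(G,K_n^r)\ge2^{\Omega\left(n^{(r-1)/\binom rk}\right)}\).
\end{corollary}

\noindent{\em Proof of Corollary~\ref{cor:ramsey}.}
Take \(F=K_r^r\), so that \(G\not\to F\). Since
\(\binom vk/(v-1)=\frac{v}{k(k-1)}\binom{v-2}{k-2}\) increases with \(v\ge k\),
the exponent in Theorem~\ref{thm:main} is \(\beta=\binom rk/(r-1)\). For large
\(n\) and \(N=\lfloor2^{(n/(2C))^{1/\beta}}\rfloor\) we get
\(f_{F,G}(N)\le n/2\), and so \(r(G,K_n^r)>N\).
\hfill\(\Box\)

\section{A weighted second moment inequality}\label{sec:lemma}

Let \(\omega=(\omega_i)_{i\in I}\) be a finite family of independent random
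variables, each with finitely many values. We call them \emph{coordinates}. Let
\(\{A_j\}_{j\in J}\) be a finite family of events, where \(A_j\) is determined
by the coordinates in a nonempty set \(D_j\subseteq I\). Write \(j\sim j'\) if
\(D_j\cap D_{j'}\ne\emptyset\); in particular \(j\sim j\). Put
\[
        X=\sum_{j\in J}{\bf 1}_{A_j},\qquad
        Y=\sum_{j\sim j'}{\bf 1}_{A_j\cap A_{j'}},\qquad
        \mu=\EE X,\qquad \Delta=\EE Y,
\]
where the second sum is over ordered pairs and includes those with \(j=j'\).

\begin{lemma}\label{lem:tilt}
If \(\mu>0\) and \(|D_j|\le d\) for all \(j\in J\), then
\[
        \PP(X=0)\le2^{-\mu^2/(16d\Delta)}.
\]
\end{lemma}

\noindent{\em Proof.}
We may assume that some outcome has \(X=0\). Let \(\rho(\omega)\) be the least
number of coordinates of \(\omega\) that must be changed to obtain such an
outcome. Every event \(A_j\) that occurs at \(\omega\) uses one of these
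\(\rho\) coordinates. So the \(X\) occurring events can be split into \(\rho\)
classes (some possibly empty), the events in each class having a coordinate in
common. Then \(Y\) is at least the sum of the squares of the class sizes, and
Cauchy--Schwarz gives
\begin{equation}\label{eq:pointwise}
        X^2\le\rho Y.
\end{equation}

Now give more weight to the outcomes with small \(\rho\), by defining the
probability measure
\[
        \QQ(\omega)=\frac{2^{-\rho(\omega)/d}}{Z}\,\PP(\omega),
        \qquad\text{where}\quad Z=\EE\,2^{-\rho/d}\ge\PP(X=0).
\]
Let \(A\) be an event of positive probability determined by \(a\) coordinates.
By independence, a sample from \(\PP(\,\cdot\mid A)\) can be obtained from a
sample from \(\PP\) by redrawing just those \(a\) coordinates from their
conditional law. This changes \(\rho\) by at most \(a\). Hence
\(\QQ(A)/\PP(A)=\EE[2^{-\rho/d}\mid A]/Z\) lies between \(2^{-a/d}\) and
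\(2^{a/d}\). Applying this to the events \(A_j\), with \(a\le d\), and to the
events \(A_j\cap A_{j'}\), with \(a\le2d\), we obtain
\[
        \EE_\QQ X\ge\mu/2
        \qquad\text{and}\qquad
        \EE_\QQ Y\le4\Delta.
\]
By~\eqref{eq:pointwise} and Cauchy--Schwarz,
\((\EE_\QQ X)^2\le\EE_\QQ\rho\cdot\EE_\QQ Y\), so
\(\EE_\QQ\rho\ge\mu^2/(16\Delta)\). Finally, by Jensen's inequality,
\[
        \frac1Z=\EE_\QQ\,2^{\rho/d}\ge2^{\EE_\QQ\rho/d}\ge2^{\mu^2/(16d\Delta)}.
\]
Since \(\PP(X=0)\le Z\), the lemma follows.
\hfill\(\Box\)

\begin{remark}\label{rem:credit}
We do not claim the inequality itself as new. It has the form of Janson's
inequality~\cite{Janson,JLR}, with the bound \(|D_j|\le d\) in place of
monotonicity, and it can also be deduced from Talagrand's convex distance
inequality~\cite{Talagrand} by weighting each coordinate by the number of
occurring events that use it. The proof above borrows two ideas. Replacing a
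count by a quantity that changes little with each coordinate goes back to
Bollob\'as~\cite{Bollobas}. Exponential reweighting appears in
Janson's proof~\cite{Janson}, where the weight is exponential in \(X\) and is
controlled by the Harris--FKG inequality. Putting \(\rho\) rather than \(X\) in
the exponent is what makes that inequality unnecessary.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

We color the \(k\)-sets at random, and each color carries its own random
labelling of the vertices by \(V(F)\). The edges are the monochromatic
\(r\)-sets whose labels form an edge of \(F\). Connectivity confines a copy of
\(G\) to one color, which rules it out. Lemma~\ref{lem:tilt} and a union bound
then place a copy of \(F\) in every large vertex set.

\medskip
\noindent{\em Proof of Theorem~\ref{thm:main}.}
Let \(V(F)=[s]\) and \(\beta=\beta_F^{(k)}\), and put \(m=e(\partial_kF)\) and
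\(d=m+s\). For a nonempty set \(R\subseteq[s]\), let \(m_R\) be the number of
edges of \(\partial_kF\) contained in \(R\). Then \(m_R\le\beta(|R|-1)\): this is
trivial if \(m_R=0\), and otherwise holds by the definition of \(\beta\). Set
\[
        \ell=\bigl\lceil2^{s+4}s^2d\log n\bigr\rceil,\qquad
        q=\bigl\lceil\ell^{\beta}\bigr\rceil,\qquad
        w=s^2q.
\]
With this choice of \(q\),
\begin{equation}\label{eq:density}
        \ell^{m_R}\le q^{|R|-1}
        \qquad\text{for every nonempty }R\subseteq[s].
\end{equation}
As \(n\ge2\), we have \(w\le C(\log n)^\beta\) with
\(C=2s^2(2^{s+5}s^2d)^\beta\). It therefore suffices to find a \(G\)-free
\(r\)-graph on \([n]\) in which every \(w\) vertices span a copy of \(F\).

Choose a \emph{color} \(\chi(S)\in[\ell]\) for each \(k\)-set \(S\subseteq[n]\),
and a \emph{label} \(\gamma_t(v)\in[s]\) for each \(t\in[\ell]\) and
\(v\in[n]\), all uniformly and independently. These are our coordinates. Call an
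\(r\)-set \(e\subseteq[n]\) an \emph{edge of color \(t\)} if all its
\(k\)-subsets have color \(t\) and \(\gamma_t(e)\in E(F)\). Let \(H\) be the
\(r\)-graph on \([n]\) formed by the edges of all colors.

\begin{claim}\label{claim:free}
For every outcome, \(H\) contains no copy of \(G\).
\end{claim}

\noindent{\em Proof.}
Two edges of \(H\) that share a \(k\)-set have the same color. Since \(G\) is
\(k\)-tightly connected, all edges in a copy of \(G\) would have one color \(t\).
Then \(\gamma_t\) would give a homomorphism from \(G\) to \(F\).
\hfill\(\Box\)

\begin{claim}\label{claim:prob}
Each set \(W\subseteq[n]\) of size \(w\) spans no copy of \(F\) in \(H\) with
probability at most \(n^{-w}\).
\end{claim}

The theorem follows from the two claims. Indeed, there are fewer than \(n^w\)
sets \(W\) of size \(w\), so for some outcome all of them span a copy of \(F\),
and the corresponding \(H\) is \(G\)-free.

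\medskip
\noindent{\em Proof of Claim~\ref{claim:prob}.}
Split \(W\) into parts \(W_1,\ldots,W_s\) of size \(sq\). For \(t\in[\ell]\) and
\(\mathbf x\in W_1\times\cdots\times W_s\), let \(A_{t,\mathbf x}\) be the event
that
\[
        \gamma_t(x_i)=i\quad\text{for all }i\in[s]
        \qquad\text{and}\qquad
        \chi(\{x_i:i\in K\})=t\quad\text{for all }K\in\partial_kF.
\]
If it occurs, then \(i\mapsto x_i\) embeds \(F\) in \(H[W]\). So it is enough to
bound \(\PP(X=0)\), where \(X\) counts the events \(A_{t,\mathbf x}\) that
occur. Each event prescribes the values of \(d\) coordinates and has probability
\(p=s^{-s}\ell^{-m}\). In the notation of Section~\ref{sec:lemma}, this gives
\(\mu=\ell(sq)^sp\).

Two events with different values of \(t\) can share only colors of \(k\)-sets,
and if they do, they cannot both occur. Such pairs contribute nothing to
\(\Delta\). For a pair \(A_{t,\mathbf x},A_{t,\mathbf y}\), let
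\(R=\{i:x_i=y_i\}\). As the parts are disjoint, the two events share exactly
\(|R|\) labels and \(m_R\) colors, and they prescribe the same values for these.
Hence they share a coordinate only if \(R\ne\emptyset\), and they both occur
with probability \(p^2s^{|R|}\ell^{m_R}\). Each \(R\) arises from at most
\(\ell(sq)^{2s-|R|}\) triples \((t,\mathbf x,\mathbf y)\). Therefore,
by~\eqref{eq:density},
\begin{equation}\label{eq:Delta}
        \Delta
        \le\sum_{\emptyset\ne R\subseteq[s]}\ell(sq)^{2s-|R|}\,p^2s^{|R|}\ell^{m_R}
        =\frac{\mu^2}{\ell}\sum_{\emptyset\ne R\subseteq[s]}\frac{\ell^{m_R}}{q^{|R|}}
        \le\frac{2^s\mu^2}{\ell q}.
\end{equation}
Lemma~\ref{lem:tilt} and the choice of \(\ell\) now give
\[
        \PP(X=0)\le2^{-\ell q/(2^{s+4}d)}\le2^{-s^2q\log n}=n^{-w}.
\]
This establishes the claim, and with it Theorem~\ref{thm:main}.
\hfill\(\Box\)

\end{document}
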